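# Global absence of vortices and the sharp linear regime for long waves in the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Béthuel, Danchin and Smets proved that a long-wave perturbation of the constant state, of size δ in a Sobolev space, stays free of vortices for a time δ⁻² in dimension N ≥ 4. We show that for smooth data in their regime no vortex ever appears. The solution follows the linear flow for all time and scatters. No spatial decay is assumed. We also lengthen the known times in dimensions 2 and 3 when the amplitude is below an explicit power of the dispersion parameter. For N ≥ 3 we determine the worst-case error of the linear approximation, up to a logarithm when N = 3.

## 1. Introduction

Let $\Psi$ solve $i\partial_t\Psi+\Delta\Psi=(|\Psi|^2-1)\Psi$ on $\mathbb R^N$. For waves of length $1/\varepsilon$, put $\Psi(x,t)=\psi(\varepsilon x,\sqrt2\,\varepsilon t)$ and $h=\varepsilon/\sqrt2\in(0,1]$. Then
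$$i\partial_t\psi+h\Delta\psi=\tfrac1{2h}(|\psi|^2-1)\psi. \tag{1}$$
While $\psi$ has no zero (vortex), write $\psi=\sqrt{1+n}\,e^{i\phi/2h}$ and $v=\nabla\phi$. We consider data with
$$\|n_0\|_{H^{s+1}}+\|v_0\|_{H^s}\le\delta. \tag{2}$$
In the notation of Béthuel, Danchin and Smets [BDS], $(n,v)(x,\sqrt2\,t)=h\,(a_\varepsilon,u_\varepsilon)(x,t)$. Their typical datum, a fixed profile of arbitrary size $M$, has $\delta=Mh$. Let $(\mathfrak n,\mathfrak v)$ solve the linearized system with the same data:
$$\partial_t\mathfrak n+\operatorname{div}\mathfrak v=0,\qquad \partial_t\mathfrak v+\nabla(1-h^2\Delta)\mathfrak n=0. \tag{3}$$

### Previous results

Theorems 1 and 3 of [BDS] exclude vortices up to time $c\delta^{-1}$ in every dimension. For smoother data they reach $c\delta^{-4/3}$, $c\delta^{-2+}$ and $c\delta^{-2}$ for $N=2$, $N=3$ and $N\ge4$ respectively. For $N\ge4$, their Theorem 4 bounds the error of the linear approximation by $C\delta^2\sqrt t$.

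To my knowledge these remain the best bounds in the long-wave regime under (2); see the review in [KTY]. For general Euler–Korteweg systems, Benzoni-Gavage and Chiron [BC] obtain the time $\delta^{-1}$. The bound of Kurabe, Takada and Yoshizawa [KTY] reads $h^{\frac{q+1}{q-1}}\delta^{-\frac q{q-1}}$ in our variables, with $q\ge2$ (and $q>2$ if $N=2$).

Global results are known at fixed $h$. Gustafson, Nakanishi and Tsai [GNT1] proved small data scattering for $N\ge4$. Their hypothesis makes $\operatorname{Im}\Psi$ small in $\dot H^{N/2-1}$, which for a general long-wave profile requires $\delta\lesssim h^2$. So it does not cover $\delta=Mh$. In dimension 3 the global results require spatial decay [GNT2, AH] or angular regularity [GHN]. The recent theorem [BBC] for unweighted data concerns a model quadratic Schrödinger equation.

### New results

For $1\le T\le\infty$ define
$$B=\begin{cases}\min\{T^{3/4},\ h^{-1}T^{1/4}\log^4(2+T)\},&N=2,\\ \min\{T^{1/2},\ h^{-1}\log^4(2+T)\},&N=3,\\ \min\{T^{1/4},\ h^{-1/2}\},&N=4,\\ 1,&N\ge5.\end{cases}$$

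**Theorem 1.** *Let $N\ge2$, $0<\eta<1$ and $j\in\mathbb N$. There are $s\in\mathbb N$ and $c,C>0$, depending only on $N,\eta,j$, with the following property. Assume (2), and*
$$\delta\le c,\qquad \delta\le h^\eta,\qquad B\delta\le\delta^\eta,\qquad T\le\delta^{-1/\eta}\ \text{ if }N=3 .$$
*Then the solution of (1) exists and has no zero on $[0,T)$. On this interval*
$$\|n(t)\|_{L^\infty}\le C\delta\le\tfrac12,\qquad \|(n,v)(t)-(\mathfrak n,\mathfrak v)(t)\|_{H^j}\le CB\delta^2 .$$
*If $T=\infty$, then $(n,v)$ is asymptotic in $H^j$ to a solution of (3) as $t\to\infty$.*

For $\delta=h^\beta$ with $\beta>0$ and $h\to0$, this gives the following vortex-free times. A "+" denotes an arbitrarily small loss in the exponent.

| Dimension | Range | [BDS] | Theorem 1 |
|---|---|---|---|
| $N\ge5$ | $\beta>0$ | $\delta^{-2}$ | $\infty$ |
| $N=4$ | $\beta>1/2$ | $\delta^{-2}$ | $\infty$ |
| $N=4$ | $\beta\le1/2$ | $\delta^{-2}$ | $\delta^{-4+}$ |
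| $N=3$ | $\beta>1$ | $\delta^{-2+}$ | $\delta^{-A}$, any $A$ |
| $N=2$ | $\beta>3/2$ | $\delta^{-4/3}$ | $h^4\delta^{-4+}$ |

In particular, take $N\ge4$ and any fixed profile $(a^0,u^0)\in H^{s+1}\times H^s$, with $u^0$ a gradient and $s$ large. For all small $\varepsilon$, the lifespan $T_\varepsilon$ of [BDS] is infinite. Moreover $(a_\varepsilon,u_\varepsilon)$ stays forever within $O(\varepsilon^{1/2})$ of the linear solution, and within $O(\varepsilon)$ if $N\ge5$.

**Theorem 2.** *Let $N\ge2$ and $s>1+N/2$. There is $c>0$ such that, for all $h,\delta\in(0,c]$ and $T\ge1$, some datum satisfying (2) has the following property. If the solution exists on $[0,T)$ with $|n|\le\frac12$, then*
$$\sup_{t<T}\|(n,v)-(\mathfrak n,\mathfrak v)\|_{H^1}\ge c\min\big\{\delta,\ \delta^2\min(T,h^{-2})^{(5-N)_+/4}\big\}.$$

Thus the error bound in Theorem 1 is optimal for $N\ge4$, optimal up to the logarithm for $N=3$, and optimal for $N=2$ when $T\le h^{-2}$. If $N\le4$ and $\delta\ge h^{(5-N)/2}$, the linear approximation can fail by time $\delta^{-4/(5-N)}$. Hence the thresholds $\frac12,1,\frac32$ in the table, and the exponent $4$ in its third row, are sharp for the linear regime.

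Theorem 1 requires more derivatives than [BDS], and it does not give global existence for $N=3$. Theorem 2 does not assert that vortices form.

### Method

The energy method costs a factor $\exp\int\|\nabla(n,v)\|_\infty dt$, which (2) does not control for all time. Perturbative estimates avoid this factor but lose derivatives. We therefore use them only at frequencies below a small power of $1/\delta$.

Higher frequencies are controlled by their *wave action*, the classical adiabatic invariant equal to energy divided by frequency. After a Bogoliubov transformation, its growth rate is quadratic in the low-frequency background, and hence integrable in time. This step uses the ideas of normal forms [S] and modified energies [HITW]. The action is initially so small that all other estimates may lose fixed powers of $1/\delta$.

## 2. Preliminaries

All constants are independent of $h,\delta,T$. Let $P_{\le\lambda}$ have a smooth radial symbol equal to $1$ for $|\xi|\le\lambda$ and to $0$ for $|\xi|\ge2\lambda$. Put $\dot P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\in2^{\mathbb Z}$. Put $P_1=P_{\le1}$, and $P_\lambda=\dot P_\lambda$ for $\lambda\ge2$. We write $L^qL^r=L^q_tL^r_x$. For a weight $w$ and a norm $E$, set
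$$\|f\|_{w,E}=\sum_{\lambda=1,2,4,\dots}w(\lambda)\|P_\lambda f\|_E .$$
Let $p=2N/(N-2)\in(2,\infty]$, so that $1/p+1/N=1/2$.

### The equations

With $\ell=\log|\psi|^2$, equation (1) becomes
$$\partial_t\ell+\Delta\phi+v\cdot\nabla\ell=0,\qquad \partial_t\phi+e^\ell-1-h^2\Delta\ell+\tfrac12|v|^2-\tfrac12|h\nabla\ell|^2=0. \tag{4}$$
Let $\sigma(\xi)=(1+h^2|\xi|^2)^{1/2}$ and $\omega(\xi)=|\xi|\sigma(\xi)$. We identify these symbols with their Fourier multipliers. Define
$$W=(\ell,h\nabla\ell,v),\qquad U=\sigma\ell+i|D|\phi,$$
where $|D|\phi=-|D|^{-1}\operatorname{div}v$. Then $\|P_\lambda U\|_2=\|P_\lambda W\|_2$. Each component of $W$ is the real part of a Mikhlin multiplier applied to $U$, with bounds uniform in $h$. We have $(\partial_t+i\omega)U=\mathcal N=\mathcal N_2+\mathcal N_3$, where
$$\mathcal N_2=-v\cdot\nabla\ell-\frac{\sigma-1}{h}(v\cdot h\nabla\ell)+\frac i2|D|\big(|h\nabla\ell|^2-|v|^2-\ell^2\big),\qquad \mathcal N_3=-i|D|\sum_{r\ge3}\frac{\ell^r}{r!}. \tag{5}$$
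The symbol $(\sigma-1)/h$ is $O(|\xi|)$ and has order one, uniformly in $h$.

We use the local theory in [BDS, Propositions 1 and 2]. For integer $s>1+N/2$ there is a unique local solution with $(n,v)\in C(H^{s+1}\times H^s)$. It continues past any finite time up to which $|\psi|^{\pm1}$ and $\nabla W$ stay bounded.

### Function spaces

We work on a compact interval $I=[0,T']\subset[0,T)$. Let $U^2$ and $V^2$ be the usual atomic and 2-variation spaces of $L^2$-valued functions of time. Define
$$\|F\|_Y=\sup_{\|g\|_{V^2}\le1}\Big|\int_I\langle F,e^{-it\omega}g\rangle\,dt\Big|\lesssim\|F\|_{L^1L^2},\qquad \|u\|_X=\|u(0)\|_2+\|(\partial_t+i\omega)u\|_Y .$$
Bounded Fourier multipliers act boundedly on these spaces. We use three standard facts [HHK, §2].

* $\|u\|_{L^\infty L^2}\lesssim\|1_Ie^{it\omega}u\|_{V^2}\lesssim\|1_Ie^{it\omega}u\|_{U^2}\lesssim\|u\|_X$.
* Estimates in $L^2_t$ for free waves extend to $e^{-it\omega}g(t)$ with $g\in U^2$.
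* The part of $g\in V^2$ with time frequencies $\gtrsim\gamma$ has $L^2L^2$ norm $\lesssim\gamma^{-1/2}\|g\|_{V^2}$.

### Linear estimates

The dispersive bounds are
$$\|e^{it\omega}\dot P_\lambda\|_{L^1\to L^\infty}\lesssim\min\Big\{\lambda^N,\ h^{-1}\Big(\frac\lambda{\sigma(\lambda)}\Big)^{\frac{N-2}2}|t|^{-\frac N2},\ \lambda^{\frac{N+1}2}|t|^{-\frac{N-1}2}\Big\}. \tag{6}$$
The second is [GNT1, Theorem 2.1], rescaled. The third is in [BDS, Appendix B] for $h\lambda\le1$, and follows from the first two otherwise.

Consequently the norm in (6) is $\lesssim L|t|^{-2}$ for $|t|\le T$. We may take $L=\lambda^{N-2}$ if $N\ge5$, $L=\lambda/h$ if $N=4$, and $L=\lambda^{(N+1)/2}T^{(5-N)/2}$ if $N\le4$. The Keel–Tao theorem [KT] then gives an $L^2L^4$ estimate with constant $L^{1/4}$, which is summable over $\lambda\le1$. Put $B_0=B$ for $N\ge4$ and $B_0=T^{(5-N)/4}$ for $N\le3$. For $\lambda\ge1$ we obtain
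$$\|P_\lambda u\|_{L^2L^4}\lesssim\lambda^NB_0^{1/2}\|P_\lambda u\|_X,\qquad \|P_\lambda u\|_{L^2L^\infty}\lesssim\lambda^NB\|P_\lambda u\|_X. \tag{7}$$
When $B=B_0$, the second bound follows from the constant $L^{1/4}$ and Bernstein's inequality. Otherwise $N\le3$, and we use $TT^*$, (6) and Young's inequality. For $\|f\|_2=1$ they give
$$\|e^{-it\omega}\dot P_\lambda f\|_{L^2L^\infty}^2\lesssim\begin{cases}h^{-1}\log(2+\lambda^2T),&N=2,\\ \lambda^2\log(2+\lambda T),&N=3.\end{cases} \tag{8}$$
We sum this over frequencies above $1/T$, and use the trivial bound $\lambda^NT$ below $1/T$.

For $N\ge4$, (6) also gives $\|e^{it\omega}P_\lambda\|_{L^1\to L^\infty}\lesssim|ht|^{-N/2}$. Hence, by [KT],
$$\|P_\lambda u\|_{L^2L^p}\lesssim h^{-1}\big(\|P_\lambda u(0)\|_2+\|P_\lambda(\partial_t+i\omega)u\|_{L^2L^{p'}}\big). \tag{9}$$

## 3. A bilinear estimate

**Proposition 3.** *Let $u_1,u_2$ have frequencies $\lesssim\lambda$, where $\lambda\ge1$, and let $\tilde u_i\in\{u_i,\bar u_i\}$. Suppose one of the symbols $M_0,M_1,M_2$ is $O(|\xi|)$ and the other two are bounded. Then, for an integer $C_0=C_0(N)$,*
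$$\|M_0(D)\big(M_1(D)\tilde u_1\cdot M_2(D)\tilde u_2\big)\|_Y\lesssim\lambda^{C_0}B\|u_1\|_X\|u_2\|_X .$$
*For $N\ge4$ this also holds with $L^1L^2$ in place of $Y$.*

By (7), the estimate holds in $L^1L^2$ with $B_0$ in place of $B$. This settles $N\ge4$. For $N=2,3$ we also use the transversality of three-wave resonances, in the spirit of [BHHT].

**Lemma 4.** *Let $N\in\{2,3\}$. For $i=1,2,3$, let $u_i$ or $\bar u_i$ equal $e^{-it\omega}g_i(t)$. Suppose $g_i$ is supported in a time interval of length $T$ and has frequencies $|\xi|\sim\lambda_i\in2^{\mathbb Z}$. Suppose two of the $g_i$ have $U^2$ norm at most $1$ and the third has $V^2$ norm at most $1$. With $\lambda=\max\lambda_i$,*
$$\Big|\iint u_1u_2u_3\,dx\,dt\Big|\lesssim\langle\lambda\rangle^Ch^{-1}\lambda^{-3/4}\,T^{(3-N)/4}\log^3(2+T).$$

*Proof.* Let $\mu=\min\lambda_i$. In this proof, $\preceq$ and $\simeq$ allow factors $C\langle\lambda\rangle^C$. Set
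$$\gamma=c'\langle\lambda\rangle^{-C'}h^2\mu\lambda^2,\qquad A=h\mu\lambda^2,\qquad \Gamma_2=(h^2A)^{-1/2},\qquad \Gamma_3=h^{-1}\lambda^{-1/2},$$
with $c'$ small and $C'$ large. In particular $\gamma\ll\mu$.

*Step 1: geometry.* Suppose $\xi_3=\xi_1+\xi_2$ and $r_i=|\xi_i|\sim\lambda_i$. Write $\omega_i=\omega(\xi_i)$, and suppose $\omega_3=\omega_1+\omega_2+\tau$ with $|\tau|\le6\gamma$. Since $\omega'\simeq1$, we have $r_3-r_1\simeq r_2$ and $r_3-r_2\simeq r_1$. So we may assume $r_1\sim\mu$ and $r_2\sim r_3\sim\lambda$.

Let $b(r)$ be either $1/\sigma(r)$ or $1/(1+2h^2r^2)$, and put $b_i=b(r_i)$. Then $b_i-b_3\simeq h^2r_3(r_3-r_i)$ for $i=1,2$. By the choice of $\gamma$,
$$\omega_1b_1+\omega_2b_2-\omega_3b_3=\omega_1(b_1-b_3)+\omega_2(b_2-b_3)-\tau b_3\simeq h^2\mu\lambda^2 .$$
With the first choice of $b$, this says $r_1+r_2-r_3\simeq h^2\mu\lambda^2$. Heron's formula then gives $|\xi_1\wedge\xi_2|\simeq A$.

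With the second choice, $y_i=\omega_ib_i\simeq r_i$ satisfies $\nabla\omega(\xi_i)=\xi_i/y_i$. So the vectors $e_i=\nabla\omega(\xi_3)-\nabla\omega(\xi_i)$ satisfy
$$|e_1\wedge e_2|=|\xi_1\wedge\xi_2|\,\frac{y_1+y_2-y_3}{y_1y_2y_3}\simeq h^2A. \tag{10}$$

*Step 2: free waves.* Let $f_i\ge0$ be supported in $|\xi|\sim\lambda_i$, and let $\delta_{\rm D}$ denote the Dirac mass. We claim that for $|\tau|\le6\gamma$,
$$\iint f_1(\xi_1)f_2(\xi_2)f_3(\xi_1+\xi_2)\,\delta_{\rm D}(\omega_3-\omega_1-\omega_2-\tau)\,d\xi_1d\xi_2\preceq\Gamma_N\prod\|f_i\|_2. \tag{11}$$

We use the following case of Duncan's algebraic Brascamp–Lieb inequality [D]. Let $\mathcal M$ be an open subset of the smooth part of a three-dimensional real algebraic variety, with a smooth positive density. Let $\pi_1,\pi_2,\pi_3$ be linear maps to $\mathbb R^2$. Suppose that $\int\prod f_i\circ\pi_i\le\Gamma\prod\|f_i\|_2$ holds for all $f_i\ge0$ on every tangent space, with the density frozen at the base point. Then it holds on $\mathcal M$ with constant $C\Gamma$, where $C$ depends only on the degree and the ambient dimension.

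Let $N=2$. Adjoining the coordinates $\omega_1,\omega_2$ identifies the domain of (11) with such a set $\mathcal M$, in a variety defined by three equations of degree four. On a tangent space the integral is
$$\iint f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_1+\zeta_2)\,\delta_{\rm D}(e_1\cdot\zeta_1+e_2\cdot\zeta_2)\,d\zeta_1d\zeta_2 .$$
The substitution $\zeta\mapsto(e_1\cdot\zeta,e_2\cdot\zeta)$ turns this into
$$|e_1\wedge e_2|^{-2}\int F_1(x,y)F_2(z,-x)F_3(x+z,y-x)\,dx\,dy\,dz,\qquad \|F_i\|_2=|e_1\wedge e_2|^{1/2}\|f_i\|_2 .$$
The Loomis–Whitney inequality in the variables $(x,y-x,x+z)$ bounds it by $|e_1\wedge e_2|^{-1/2}\prod\|f_i\|_2$. With (10), this proves (11) for $N=2$.

Let $N=3$. By Step 1, $\sin\angle(\xi_1,\xi_2)\simeq h\lambda$. Split $f_1$ and $f_2$ into cones whose aperture is a small fraction of the lower bound for this sine. Each cone interacts with $\preceq1$ others. By Cauchy–Schwarz it suffices to treat one interacting pair, on which $|\xi_1\wedge\xi_2|\simeq A$ everywhere.

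For planes $\Pi$ through the origin, the Blaschke–Petkantschin formulas read
$$\iint_{\mathbb R^3\times\mathbb R^3}F=c\int d\Pi\iint_{\Pi\times\Pi}F\,|\xi_1\wedge\xi_2|,\qquad \int d\Pi\int_\Pi F=c\int_{\mathbb R^3}\frac F{|\xi|}.$$
Apply the two-dimensional estimate in each plane, and then Cauchy–Schwarz. The integral in (11) is
$$\preceq A\Gamma_2\Big(\int\|f_1\|_{L^2(\Pi)}^2\|f_2\|_{L^2(\Pi)}^2d\Pi\Big)^{\frac12}\Big(\int\|f_3\|^2_{L^2(\Pi)}d\Pi\Big)^{\frac12}\preceq A\Gamma_2A^{-\frac12}\lambda^{-\frac12}\prod\|f_i\|_2 .$$
The constant on the right is $\Gamma_3$, which proves (11).

*Step 3: modulations.* We show that
$$\Big|\iint u_1u_2u_3\Big|\preceq\Gamma_N\log^3(2+T). \tag{12}$$
Write $u_i=u_i^{\rm lo}+u_i^{\rm hi}$, where $u_i^{\rm lo}$ is obtained by smoothly restricting $g_i$ to time frequencies $|\tau|\le2\gamma$. The time Fourier transform of $g_i$ satisfies
$$\int_{|\tau|\le2\gamma}\|\hat g_i(\tau)\|_2\,d\tau\lesssim\log(2+\gamma T). \tag{13}$$
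Indeed, the range $|\tau|\le1/T$ contributes $O(1)$. So does each dyadic range, by Cauchy–Schwarz and the $V^2$ bound.

Thus $u_i^{\rm lo}$ is a superposition of modulated free waves with total mass (13). If the three waves have the same sign, then $\iint u_1^{\rm lo}u_2^{\rm lo}u_3^{\rm lo}=0$, since $\omega_1+\omega_2+\omega_3\gg\gamma$. Otherwise (11) and (13) give (12) for this term.

Every other term has a factor with $L^2L^2$ norm $\lesssim\gamma^{-1/2}$. At least one of its other two factors comes from a $U^2$ function. Put that factor in $L^2L^\infty$ and the last one in $L^\infty L^2$. The modulation cutoffs preserve these bounds, since they average time translates of $g_i$. For $N=2$, (8) now gives (12), because $\gamma^{-1/2}h^{-1/2}\simeq\Gamma_2$.

For $N=3$ we first localize to frequency cubes $Q$ of side $\mu$, as in [KlT]. Orthogonality gives, for each $i$,
$$\Big|\int u_1u_2u_3\,dx\Big|\lesssim\Big(\sum_Q\|P_Qu_i\|_\infty^2\Big)^{1/2}\prod_{i'\ne i}\|u_{i'}\|_2 .$$
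The kernel of $e^{-it\omega}$, localized to $Q$ and to $|\xi|\sim\lambda_i$, is $O(\min\{\mu^3,\lambda\mu/|t|\})$. For $|x|\le|t|/2$ this follows from one radial integration by parts, since $\omega'\ge1$. For $|x|>|t|/2$, one integration by parts in $\cos\angle(x,\xi)$ bounds each angular integral by $C/(|x||\xi|)$, which gives the same bound.

By $TT^*$ and transference, $\sum_Q\|P_Qu_i\|^2_{L^2L^\infty}\preceq\lambda\mu\log(2+T)$ for a $U^2$ factor. As $\gamma^{-1/2}(\lambda\mu)^{1/2}\simeq\Gamma_3$, we obtain (12). This proves the lemma for $N=3$.

*Step 4: a second bound for $N=2$.* We claim that
$$\Big|\iint u_1u_2u_3\Big|\preceq\Big(\frac{T\mu}{h\lambda}\Big)^{1/2}\log(2+T). \tag{14}$$
The geometric mean of (12) and (14) then proves the lemma. If $\mu\sim\lambda$, (14) follows from (8). So let $\lambda_1=\mu\ll\lambda$.

Fix $|\xi|\sim\lambda$, and let $\Phi(\zeta)=\omega(\xi-\zeta)\pm\omega(\zeta)$ for $|\zeta|\sim\mu$. Use polar coordinates $(r,\alpha)$ for $\zeta$, with $\alpha$ measured from $\xi$. Then
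$$|\partial_\alpha\Phi|\gtrsim\mu|\sin\alpha|,\qquad |\partial_r\Phi|\ge\omega'(|\xi-\zeta|)(1-C\sin^2\alpha)-\omega'(r).$$
Where $|\sin\alpha|\le ch\lambda/\sigma(\lambda)$, the last expression is $\succeq h^2\lambda^2$. Integrate first in $r$ on this region and first in $\alpha$ on its complement. This gives $\int\delta_{\rm D}(\tau-\Phi)\,d\zeta\preceq\mu/(h\lambda)$ for every $\tau$. By Plancherel and Cauchy–Schwarz, a product of normalized free waves of frequencies $\mu$ and $\lambda$ has $L^2L^2$ norm $\preceq(\mu/h\lambda)^{1/2}$.

Now split $u_1$ at modulation $\mu$. By Bernstein's inequality, $\|u_1^{\rm hi}\|_{L^2L^\infty}\lesssim\mu^{1/2}$, which suffices for this part. Pair $u_1^{\rm lo}$ with a $U^2$ factor among $u_2,u_3$, and apply (13) and the bilinear bound just proved. The remaining factor has $L^2L^2$ norm $\lesssim T^{1/2}$. This gives (14). ∎

*End of the proof of Proposition 3.* Decompose both inputs and the test function using the $\dot P$. For a triple with largest frequency $\lambda'\lesssim\lambda$ and smallest frequency $\mu$, the multipliers contribute $O(\lambda')$. For $\mu\le1/T$ use the trivial bound $T\mu^{N/2}$. For the remaining $O(\log(2+\lambda T))$ values of $\mu$ use Lemma 4. The sum over small $\lambda'$ converges because of the factor $(\lambda')^{1/4}$. ∎

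## 4. The bootstrap and the proof of Theorem 1

We may assume $j>N/2$. Fix the parameters in this order:

1. $k=j+N+C_0+3$ and $K=4k+16$;
2. a small $\kappa>0$, with $\Lambda$ denoting a dyadic number comparable to $\delta^{-\kappa}$;
3. a large integer $a\ge4$, and $s=K+2a$;
4. the upper bound $c$ for $\delta$.

Implicit constants may depend on $a$. We write $F\lessapprox G$ if $F\lesssim\delta^{-C}G$ with an **exponent $C$ independent of $a$**. The hypotheses give $h^{-1}\lessapprox1$, and $T\lessapprox1$ when $N\le3$.

We use a weight that peaks at $\Lambda$:
$$m(\lambda)=\begin{cases}\lambda^{2a},&1\le\lambda\le\Lambda,\\ \Lambda^{3a}\lambda^{-a},&\Lambda\le\lambda\le\Lambda^2,\\ \Lambda^a,&\lambda\ge\Lambda^2.\end{cases}$$
It satisfies $m\ge1$, $m(2\lambda)\sim m(\lambda)$, and $m(\lambda')\le m(\lambda)^2$ for $\lambda'\le\lambda$. Splitting a product into low–high and high–high interactions therefore gives, for $i\ge1$,
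$$\|fg\|_{\lambda^im,E}\lesssim\|f\|_{\lambda^im,E_1}\|g\|_{\lambda^im,E_2} \tag{15}$$
whenever $E,E_1,E_2$ are mixed Lebesgue spaces related by Hölder's inequality.

By (2), $\|U(0)\|_{\lambda^km,L^2}\le C_*\delta$. Suppose that the solution exists without zeros on $I$, and that
$$\|U\|_{\lambda^km,X}\le2C_*\delta. \tag{16}$$
We shall replace $2$ by $3/2$. By (7), Bernstein's inequality and Hölder's inequality,
$$\|W\|_{\lambda^{k-N}m,E}\ \begin{cases}\lesssim\delta,&E=L^\infty L^2,\ L^\infty L^\infty,\\ \lesssim B\delta\le\delta^\eta,&E=L^2L^\infty,\\ \lessapprox1,&E=L^2L^4,\ L^2L^N.\end{cases} \tag{17}$$
The next three lemmas assume (16).

**Lemma 5.** *If $w(\lambda)/\lambda$ is nondecreasing and $w(2\lambda)\lesssim w(\lambda)$, then*
$$\|W\|_{w,L^2L^p}\lessapprox\|W\|_{\lambda w,L^\infty L^2},\qquad \|U\|_{w,X}\lessapprox\|W\|_{\lambda^2w,L^\infty L^2}.$$

*Proof.* Decompose every factor in (5) dyadically. Put the factor of highest frequency $\lambda_1$ in $E_1$, one other factor in $L^2L^N$, and the rest in $L^\infty L^\infty$. Since $\sum_{\lambda\lesssim\lambda_1}w(\lambda)\lesssim w(\lambda_1)$, (17) gives
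$$\|\mathcal N\|_{w,E}\lessapprox\|W\|_{\lambda w,E_1}.$$
This holds for $(E,E_1)=(L^1L^2,L^2L^p)$. If $N\ge4$, it also holds for $(E,E_1)=(L^2L^{p'},L^\infty L^2)$.

For $N\ge4$, the latter case and (9) give the first claim. For $N\le3$, the first claim follows from Bernstein's inequality and $T\lessapprox1$. The second claim follows from the former case and the first claim with weight $\lambda w$. ∎

**Lemma 6.** $\|W\|_{L^\infty H^K}\lessapprox1$.

**Lemma 7.** *If $\kappa$ is small in terms of $N$ and $\eta$, then $\|(1-P_{\le\Lambda})(\ell,\phi)\|_{L^\infty L^2}\lessapprox\Lambda^{-2a}$.*

These two lemmas are proved in §5 and §6. We first deduce Theorem 1.

**Low frequencies.** We claim that
$$\sum_{\lambda\le\Lambda^2}\lambda^km(\lambda)\|P_\lambda\mathcal N\|_Y\lesssim\Lambda^{2k}B\delta^2. \tag{18}$$
For $\mathcal N_2$, apply Proposition 3 to input frequencies $\lambda_1\ge\lambda_2$. If $\lambda_1\gg\lambda_2$, then $\lambda_1\sim\lambda\le\Lambda^2$, so the loss is $O(\Lambda^{2C_0})$. If $\lambda_1\sim\lambda_2$, use
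$$\lambda_1^{C_0}\sum_{\lambda\lesssim\lambda_1}\lambda^km(\lambda)\lesssim\big(\lambda_1^km(\lambda_1)\big)^2 .$$
For $\mathcal N_3$, (15) and (17) give
$$\|\mathcal N_3\|_{\lambda^{j}m,L^1L^2}\lesssim(B\delta)^2\delta\le B\delta^2. \tag{19}$$
This proves (18). If $2k\kappa\le\eta/2$, its right side is $O(\delta^{1+\eta/2})$.

**High frequencies.** Let $w(\lambda)=\lambda^k\min(\lambda,\Lambda)^{3a/2}$. For $\lambda\le2\Lambda$ we have $\lambda^2w\lesssim\lambda^km$. For $\lambda\ge4\Lambda$, Lemmas 6 and 7 give
$$\|P_\lambda W\|_{L^\infty L^2}\lessapprox(\lambda\Lambda^{-2a})^{3/4}(\lambda^{-K})^{1/4}\le\Lambda^{-3a/2}\lambda^{-k-3}.$$
Hence $\|W\|_{\lambda^2w,L^\infty L^2}\lessapprox1$, and Lemma 5 gives $\|U\|_{w,X}\lessapprox1$. For $\lambda\ge\Lambda^2$ we have $\lambda^km=\Lambda^{-a/2}w$. Therefore
$$\sum_{\lambda>\Lambda^2}\lambda^km(\lambda)\|P_\lambda U\|_X\lesssim\delta^{-C}\Lambda^{-a/2}.$$
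Since $C$ does not depend on $a$, we can choose $a$ so that this is $O(\delta^2)$.

**Conclusion.** For small $\delta$ we have shown that $\|U\|_{\lambda^km,X}\le\frac32C_*\delta$. This norm is continuous in $T'$, because $\mathcal N\in C H^{s-1}$, and it is at most $C_*\delta$ at $T'=0$. By continuity and the continuation criterion, the solution exists on $[0,T)$ and satisfies (16) on every compact subinterval. In particular $\|n\|_\infty\lesssim\delta$.

As $k\ge j+C_0$, Proposition 3 and (19) give $\|\mathcal N\|_{\lambda^j,Y}\lesssim B\delta^2$. So $\|U(t)-e^{-it\omega}U(0)\|_{H^j}\lesssim B\delta^2$. Since $\|n-\ell\|_{H^{j+1}}\lesssim\delta^2$, the error bound follows.

If $T=\infty$, then $N\ge4$ and $\mathcal N\in L^1H^j$. So $e^{it\omega}U(t)$ converges in $H^j$. By (6) and density, $\|\ell(t)\|_\infty\to0$, and hence $\|n-\ell\|_{H^j}\to0$. This proves scattering and completes the proof of Theorem 1. ∎

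## 5. Proof of Lemma 6

We use an energy built from time derivatives, an idea taken from [PTV].

A *monomial of order $J$* is an expression $F(\psi,\bar\psi,\ell)\prod_{i=1}^r\partial^{\alpha_i}W_{(i)}$ with $r\ge1$ and $\sum(|\alpha_i|+1)\le J$. Here the $W_{(i)}$ are components of $W$, and $F$ is a smooth function times a power of $h$. We have $\nabla\psi=\psi(h\nabla\ell+iv)/2h$. Together with (4), this shows that a space derivative raises the order by at most one, and a time derivative by at most two.

Put $Z=\|W\|_{L^\infty H^K}$ and $Z'=\|W\|_{\lambda^{K-1},L^\infty L^2}\lesssim Z$. We need two bounds.

* **(a)** A monomial with $\sum|\alpha_i|\le K-1$ has $L^\infty L^2$ norm $\lessapprox Z'$.
* **(b)** A monomial with $r\ge2$, $\sum|\alpha_i|\le K$ and $\max|\alpha_i|\le K-2$ has $L^1L^2$ norm $\lessapprox Z'$.

To prove them, decompose the factors into frequencies $\lambda_1\ge\lambda_2\ge\cdots$. In (a) the derivatives cost at most $\lambda_1^{K-1}$, and all factors but the first go in $L^\infty L^\infty$. In (b) they cost at most $\lambda_1^{K-2}\lambda_2^2$. The norm is then $\lessapprox\|W\|_{\lambda^{K-2},L^2L^p}\|W\|_{\lambda^2,L^2L^N}$, which is $\lessapprox Z'$ by Lemma 5 and (17).

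Let $f=\partial_t^{K/2}\psi$ and $g=\partial_t^{K/2-1}\psi$. These are sums of monomials of orders $K$ and $K-2$. By (1), both $f-ih\Delta g$ and $f-(ih\Delta)^{K/2}\psi$ are sums of monomials of order $K-1$. So (a) gives
$$\|f\|_2+\Big\|\nabla f-\frac{(ih)^{K/2}}{2h}\,\psi\,\Delta^{K/2}(h\nabla\ell+iv)\Big\|_2\lessapprox Z'. \tag{20}$$

Differentiating (1) $K/2$ times in $t$ gives
$$i\partial_tf=\mathcal Lf+R,\qquad \mathcal Lf=-h\Delta f+\tfrac1{2h}\big(nf+2\psi\operatorname{Re}(\bar\psi f)\big).$$
Here $R$ collects the terms in which the time derivatives fall on at least two factors. Both $R$ and $\nabla R$ consist of monomials of type (b).

The operator $\mathcal L$ is symmetric for the real $L^2$ inner product. So $\mathcal E=\langle\mathcal Lf,f\rangle$ satisfies
$$\mathcal E'=\langle(\partial_t\mathcal L)f,f\rangle-2\langle\mathcal Lf,iR\rangle .$$
By (20), $\|f\|_{H^1}\lessapprox Z$. Hence the time integral of the second term is $\lessapprox ZZ'$.

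The first term is a sum of integrals of $Vf\!f$, up to complex conjugation of the factors, with $V$ of order $2$. Replace one $f$ by $ih\Delta g$ plus terms of order $K-1$, and integrate by parts once in the term containing $\Delta g$. Each resulting term pairs $f$ or $\nabla f$ with a product of monomials of orders $3$ and $K-1$. Such a product is of type (b), so this time integral is also $\lessapprox ZZ'$.

We have $|\mathcal E(0)|\lessapprox1$ and $\mathcal E=h\|\nabla f\|_2^2+O(h^{-1}\|f\|_2^2)$. With (20), this gives $Z^2\lessapprox1+ZZ'$. Finally,
$$Z'\lesssim\sum_\lambda\min(\lambda^{K-1},\lambda^{-1}Z)\lesssim1+Z^{1-1/K}.$$
Hence $Z\lessapprox1$. ∎

## 6. Wave action: proof of Lemma 7

Write $f^\flat=P_{\le\Lambda}f$ and $f^\sharp=f-f^\flat$. Call $F$ *negligible* if $\|F\|_{L^1L^2}\lessapprox\Lambda^{-2a}$. Write $\equiv$ for equality modulo negligible terms.

### Step 1: linearization around the low frequencies

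Call $f$ *admissible* if $\|f\|_{\lambda m,E}\lessapprox1$ for $E=L^2L^4$ and $E=L^\infty L^\infty$. By (15) and (17), the functions $W$, $\nabla\ell$, $(1-P_1)\phi$, $e^{\ell^\flat}-1$ and $e^{\ell^\flat/2}-1$ are admissible. For admissible $f$, in both spaces $E$,
$$\|f^\sharp\|_E\lessapprox\Lambda^{-a},\qquad \|P_\lambda f\|_E\lessapprox\Lambda^{-2a}\quad\text{for }\lambda\sim\Lambda. \tag{21}$$

If $f$ and $g$ are admissible, then $f^\sharp g^\sharp$, $(f^\flat g^\flat)^\sharp$ and $(fg^\sharp)^\flat$ are negligible. Indeed, every interaction in them contains either two $\sharp$ factors or one factor of frequency $\sim\Lambda$. Therefore
$$(fg)^\sharp\equiv f^\flat g^\sharp+f^\sharp g^\flat,\qquad (fg)^\flat\equiv f^\flat g^\flat. \tag{22}$$

For $H(x)=e^x-1-x$ we have
$$H(\ell)=H(\ell^\flat)+(e^{\ell^\flat}-1)\ell^\sharp+e^{\ell^\flat}H(\ell^\sharp).$$
The last term is negligible by (21). So is $H(\ell^\flat)^\sharp$: the function $\ell^\flat$ satisfies (17) with the weight $\lambda^{2a}$, and the product estimate holds for that weight. Thus (4) gives
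$$\begin{aligned}(\partial_t+v^\flat\cdot\nabla)\ell^\sharp+(\Delta+\nabla\ell^\flat\cdot\nabla)\phi^\sharp&\equiv0,\\ (\partial_t+v^\flat\cdot\nabla)\phi^\sharp+e^{\ell^\flat}\ell^\sharp-h^2(\Delta+\nabla\ell^\flat\cdot\nabla)\ell^\sharp&\equiv0.\end{aligned}$$

Set $\rho=e^{\ell^\flat/2}$, $r=\rho\ell^\sharp$, $\theta=\rho\phi^\sharp$, and
$$\mathcal V=v^\flat\cdot\nabla+\tfrac12\operatorname{div}v^\flat,\qquad q=\Delta\rho/\rho,\qquad \nu=\rho^2-1+h^2q .$$
The operator $\mathcal V$ is skew-symmetric. We have $\rho(\Delta+\nabla\ell^\flat\cdot\nabla)\rho^{-1}=\Delta-q$. By (4) and (22), $\partial_t\ell^\flat+\operatorname{div}v^\flat+v^\flat\cdot\nabla\ell^\flat\equiv0$.

Fix a smooth positive radial symbol $d$ equal to $|\xi|$ for $|\xi|\ge1$. Then $(d^2+\Delta)\theta=(d^2+\Delta)((\rho-1)\phi^\sharp)^\flat\equiv0$. We obtain
$$(\partial_t+\mathcal V)r\equiv(d^2+q)\theta,\qquad(\partial_t+\mathcal V)\theta\equiv-(\sigma^2+\nu)r. \tag{23}$$

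### Step 2: the action variable

Let $J=(\sigma/d)^{1/2}$, so that $h\lesssim J^2\lesssim1$. Let $\tilde\omega=d\sigma$, and put $z=Jr+iJ^{-1}\theta$. The wave action is $\|z\|_2^2$. System (23) becomes
$$\partial_tz\equiv-i\Omega z-i\Theta\bar z, \tag{24}$$
where, with $\mathcal V_\pm=J^{\pm1}\mathcal VJ^{\mp1}$,
$$\begin{aligned}\Omega&=\tilde\omega+\tfrac12\big(J^{-1}\nu J^{-1}+JqJ\big)-\tfrac i2(\mathcal V_++\mathcal V_-),\\ \Theta&=\tfrac12\big(J^{-1}\nu J^{-1}-JqJ\big)-\tfrac i2(\mathcal V_+-\mathcal V_-).\end{aligned}$$
Since $\mathcal V_+^*=-\mathcal V_-$, the operator $\Omega$ is exactly symmetric. It remains to remove $\Theta$.

Let $\mathsf w(t)=\|W(t)\|_\infty+\|\nabla W(t)\|_\infty$. By (17), $\mathsf w\lesssim\delta$ and $\|\mathsf w\|_{L^2(I)}\lesssim\delta^\eta$. Let $M$ be a product of powers of $d$ and $\sigma$. We denote by $S_i(M)$ the class of symbols satisfying
$$|\partial_x^\alpha\partial_\xi^\beta b(t,x,\xi)|\le C_{\alpha\beta}\Lambda^{C_{\alpha\beta}}\,\mathsf w(t)^i\,M(\xi)\,d(\xi)^{-|\beta|},$$
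with $C_{\alpha\beta}$ depending only on $\alpha,\beta,N$. We identify symbols with their Kohn–Nirenberg operators.

We use the standard calculus [H, Chapter 18]. Composition agrees with the product of symbols, and the adjoint agrees with the conjugate symbol, up to remainders whose weight is smaller by a factor $d$. Operators in $S_i(1)$ have $L^2$ norm $\lesssim\Lambda^C\mathsf w^i$. These rules are uniform in $h$, because $|\partial^\beta\sigma|\lesssim\sigma d^{-|\beta|}$ and $\sigma(\xi+\zeta)\lesssim\sigma(\xi)\langle\zeta\rangle$ uniformly. Only finitely many seminorms are used below. So every power of $\Lambda$ coming from the calculus is at most $\Lambda^{C_1}$, with $C_1=C_1(N)\ge1$. We require $\kappa C_1\le\eta/2$.

With $\tau=\nu d/(2\sigma)$, the calculus gives
$$\Omega=\tilde\omega+v^\flat\cdot\xi+\tau+S_1(1),\qquad \Theta=\tau+S_1(1).$$
Let $q_1=\frac12\Delta\ell^\flat$ and $\nu_1=\ell^\flat+h^2q_1$ be the linear parts of $q$ and $\nu$. Define $\Theta_1$ and $\tau_1$ by substituting these in $\Theta$ and $\tau$. Then
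$$\Theta-\Theta_1=\tau-\tau_1+S_2(1).$$
The full symbol $\vartheta=\tau_1+S_1(1)$ of $\Theta_1$ lies in $S_1(d/\sigma)$. It depends linearly and translation-invariantly on $(\ell^\flat,v^\flat)$.

### Step 3: exact removal of the linear part

Let $\vartheta'$ be obtained from $\vartheta$ by replacing $(\ell^\flat,v^\flat)$ with its linear time derivative $(-\operatorname{div}v^\flat,-\nabla\sigma^2\ell^\flat)$. By (4), and since $v^\flat$ is a gradient,
$$\partial_t\vartheta=\vartheta'+S_2(d/\sigma),\qquad \partial_t\vartheta'=-\omega(D_x)^2\vartheta+S_2(d/\sigma).$$
All these symbols have $x$-frequencies $|\zeta|\le2\Lambda$.

Let $\chi$ be the symbol of $1-P_{\le16\Lambda}$, and put $\Sigma=\omega(\xi+\zeta)+\omega(\xi)$. Define a symbol $g_1$ through its Fourier transform in $x$:
$$\hat g_1(\zeta,\xi)=\chi(\xi)\,\frac{\Sigma\,\hat\vartheta+i\hat\vartheta'}{\Sigma^2-\omega(\zeta)^2}.$$
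For $|\zeta|\le4\Lambda$ and $|\xi|\ge16\Lambda$, the denominator is comparable to $\omega(\xi)^2$. Since $\omega(\zeta)^2$ is a polynomial, both multipliers in this formula are smooth there, and each derivative in $\zeta$ or $\xi$ gains $|\xi|^{-1}$.

It follows that $(\Sigma^2-\omega(\zeta)^2)^{-1}$ acts on bounded functions of frequency at most $2\Lambda$ with norm $O(\omega(\xi)^{-2})$. Likewise
$$\frac{\Sigma}{\Sigma^2-\omega(\zeta)^2}-\frac1{2\omega(\xi)},$$
which vanishes at $\zeta=0$, acts with norm $O(\Lambda/(|\xi|\omega(\xi)))$. The corresponding bounds hold for the $\xi$-derivatives. Since $d\lesssim\Lambda$ where $\chi\ne1$, we conclude that
$$g_1=\tau_1/(2\tilde\omega)+S_1(1/d). \tag{25}$$

Let $G_1$ be the operator with symbol $g_1$. The symbol of $\tilde\omega G_1+G_1\tilde\omega$ has Fourier transform $\Sigma\hat g_1$. Substituting the definition of $g_1$ gives
$$\partial_tG_1+i(\tilde\omega G_1+G_1\tilde\omega)=i\Theta_1\chi(D)+S_2(1). \tag{26}$$

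### Step 4: removal of the nonlinear principal part

We have $|\nu|\lesssim\Lambda\delta\ll1$, so we may define
$$g_0=\frac{\sqrt{\sigma^2+\nu}-\sigma}{\sqrt{\sigma^2+\nu}+\sigma}\in S_1(\sigma^{-2}).$$
This symbol satisfies
$$2(\tilde\omega+\tau)g_0=\tau(1+g_0^2). \tag{27}$$
By Taylor's formula, $g_2=g_0-\tau_1/(2\tilde\omega)$ and $\partial_tg_2$ belong to $S_2(\sigma^{-2})$.

Let $G$ have symbol $g_1+g_2$. By (25), this symbol is $g_0+S_1(1/d)$. Put $y=z+G\bar z$. Since $\|G\|\lesssim\Lambda^{C_1}\delta\ll1$, we have $\|y\|_2\sim\|z\|_2$.

For an operator $A$, write $\bar Af=\overline{A\bar f}$. Then (24) gives
$$\partial_ty\equiv-i(\Omega-G\bar\Theta)y+\mathcal R\bar z,\qquad \mathcal R=\partial_tG-i\Theta+i(\Omega G+G\bar\Omega)-iG\bar\Theta G .$$
We have $\bar\Omega=\tilde\omega-v^\flat\cdot\xi+\tau+S_1(1)$ and $\bar\Theta=\tau+S_1(1)$. So the transport terms cancel in $\Omega G+G\bar\Omega$, modulo $S_2(1)$. Using (26) for the terms linear in the background, we find
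$$\mathcal R=-i\Theta_1P_{\le16\Lambda}+i\big[-(\tau-\tau_1)+2\tilde\omega g_2+2\tau g_0-\tau g_0^2\big]+S_2(1).$$
The bracket vanishes by (27).

Next, $\Theta_1P_{\le16\Lambda}\bar z$ is negligible. The formula for $\Theta_1$ and Hölder's inequality bound its $L^1L^2$ norm by
$$C\Lambda^C\|W\|_{L^2L^4}\|P_{\le16\Lambda}(r,\theta)\|_{L^2L^4}.$$
Write $r=\ell^\sharp+(\rho-1)^\flat\ell^\sharp+(\rho-1)^\sharp\ell^\sharp$. After applying $P_{\le16\Lambda}$, the first two terms involve only frequencies $\sim\Lambda$ of $\ell$. So (21) gives $\|P_{\le16\Lambda}r\|_{L^2L^4}\lessapprox\Lambda^{-2a}$. The same argument applies to $\theta$.

Finally, $G\bar\Theta=g_0\tau+S_2(1)$, and the symbol $g_0\tau\in S_2(d)$ is real. So the skew-symmetric part of $G\bar\Theta$ lies in $S_2(1)$. As $\Omega$ is symmetric, we conclude that
$$\frac d{dt}\|y\|_2\lesssim\Lambda^{C_1}\mathsf w^2\|y\|_2+\|F\|_2$$
with $F$ negligible.

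We have $\int_I\Lambda^{C_1}\mathsf w^2\,dt\lesssim\delta^{\eta}$, and $\|y(0)\|_2\lessapprox\Lambda^{-2a}$ by (2). Gronwall's inequality gives $\|y\|_{L^\infty L^2}\lessapprox\Lambda^{-2a}$. Since $\|(\ell^\sharp,\phi^\sharp)\|_2\lessapprox\|z\|_2\sim\|y\|_2$, the lemma follows. ∎

## 7. Proof of Theorem 2

We use a Knapp packet. Let $R=\min(T,h^{-2})$ if $N\le4$, and $R=1$ if $N\ge5$. Put
$$Q=\{(\xi_1,\xi'):\ |\xi_1-1|\le\tfrac1{10},\ |\xi'|\le\tfrac1{10}R^{-1/2}\}.$$
By (4), the function $Z=\sigma n+i|D|\phi$ solves $(\partial_t+i\omega)Z=F$, where
$$F=-\sigma\operatorname{div}(nv)-\tfrac i2|D||v|^2+ih^2|D|\big(\Delta(\ell-n)+\tfrac12|\nabla\ell|^2\big).$$
Choose $\hat Z(0)=c_0\delta|Q|^{-1/2}1_Q$, with $c_0=c_0(N,s)$ small enough that (2) holds. Let $g(t)=e^{-it\omega}g(0)$, where $\hat g(0)=|Q|^{-1/2}1_{Q+Q}$. Then $\|g\|_2\sim1$. Also $\|M(D)g(t)\|_\infty\lesssim|Q|^{1/2}$ for every symbol $M$ that is bounded on $Q+Q$.

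Let $\mathsf E$ be the supremum in Theorem 2. We may assume $\mathsf E\le\delta$, so that $\|(n,v)\|_{H^1}\lesssim\delta$. Put $t_1=c_1R<T$, with $c_1$ small. Duhamel's formula gives
$$\Big|\int_0^{t_1}\langle F,g\rangle\,dt\Big|\lesssim\mathsf E .$$
Let $F_0=-\sigma\operatorname{div}(\mathfrak n\mathfrak v)-\frac i2|D||\mathfrak v|^2$. Move the multipliers onto $g$ and estimate the products in $L^1$. Since $|n|\le\frac12$, we get
$$|\langle F-F_0,g\rangle|\lesssim|Q|^{1/2}(\delta\,\mathsf E+h^2\delta^2).$$

The linear solution has frequencies in $Q\cup(-Q)$, and only pairs of frequencies from $Q$ reach $Q+Q$. Therefore, for a constant $c_2>0$,
$$\langle F_0,g\rangle=-ic_2\delta^2|Q|^{-3/2}\iint_{Q\times Q}e^{it(\omega(\xi+\zeta)-\omega(\xi)-\omega(\zeta))}\,b(\xi,\zeta)\,d\xi\,d\zeta,$$
where
$$b(\xi,\zeta)=\frac{\sigma(\xi+\zeta)\,(\xi+\zeta)\cdot\zeta}{4\sigma(\xi)|\zeta|}+\frac{|\xi+\zeta|\;\xi\cdot\zeta}{8|\xi||\zeta|}$$
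is positive and comparable to $1$.

On $Q$ and on $Q+Q$ we have $\omega(\xi)=\xi_1+O(|\xi'|^2+h^2)=\xi_1+O(1/R)$. So the phase is $O(c_1)$ for $t\le t_1$. For small $c_1$ and $h$ we obtain
$$\mathsf E\gtrsim R\,|Q|^{1/2}\,(c_3\delta^2-C\delta\,\mathsf E)$$
with $c_3>0$. Hence either $\mathsf E\gtrsim\delta$, or $\mathsf E\gtrsim\delta^2R|Q|^{1/2}\sim\delta^2R^{(5-N)/4}$. ∎
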